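\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{ABF models in regime IV: vertex operators and\\
the domain wall between minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
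\begin{document}
\maketitle

\begin{abstract}
We prove a lattice form of Gaiotto's conjecture on the renormalization
group domain wall between consecutive unitary minimal models. For every
$r\ge5$ we construct ground state representations of the corner
Hamiltonian of the Andrews--Baxter--Forrester model in regime IV, and
determine their critical limit on a logarithmic length scale. Below the
crossover length we find a stress tensor of central charge
$1-\frac6{r(r-1)}$, and above it one of central charge
$1-\frac6{(r-1)(r-2)}$. The two are glued by the exchange of the level one
factors in the coset
$(\slth)_{r-4}\times(\slth)_1\times(\slth)_1/(\slth)_{r-2}$. The proof uses
vertex operators for $U_q(\slth)$ at negative elliptic nome, and no
perturbation theory.
\end{abstract}

\section{Introduction}

\subsection{Vertex operators and minimal models}

The vertex operator (VO) approach aims to treat non-critical lattice models
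with the tools of conformal field theory. For the models of Andrews, Baxter
and Forrester (ABF) \cite{ABF}, the algebra behind the VO's is the elliptic
algebra $U_{q,p}(\slth)$, whose structure was worked out by Jimbo, Konno,
Odake and Shiraishi \cite{JKOS2}. At level one it carries two moduli, $r$
and $r-1$. The same integers label the minimal model $M_r$ of central charge
\[
c_r=1-\frac6{r(r-1)},
\]
which is the expected critical theory of the model with $r-1$ heights
\cite{Hu}. The paper \cite{JKOS2} treats generic nome, and lists the special
nomes of the restricted models among its open problems. For the restricted
models, VO's have been found in regime III \cite{JMOh,LP} and in regime II
\cite{JKOPS}.

We study regime IV, which lies across the critical point from regime III.
It is believed to realize the massless flow from $M_r$ to $M_{r-1}$. This
flow was found by perturbation theory for large $r$ \cite{Z1,LC}. For finite
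$r$ the evidence comes mainly from the thermodynamic Bethe ansatz
\cite{Z2,PCA}. The case $r=5$ is the flow from the tricritical to the
critical Ising model.

\subsection{Renormalization group domain walls}

If a relevant perturbation is switched on in one half of space, one expects
at large distances a conformal interface between the two ends of the flow
\cite{FQ,BR}. Gaiotto \cite{Ga} conjectured its exact form for
$M_r\to M_{r-1}$. With $k=r-4$, the Virasoro algebras of both models lie in
the coset
\begin{equation}\label{coset}
(\slth)_k\times(\slth)_1\times(\slth)_1\,/\,(\slth)_{k+2}.
\end{equation}
The conjecture is that the wall glues incoming and outgoing fields by
exchanging the two level one factors. It has been compared with perturbation
theory at large $r$ \cite{Ga,PP}, and with numerical results at $r=5$
\cite{CFG}. Gaiotto asked whether the integrability of the flow has any
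bearing on the wall. We know of no earlier derivation of the wall from a
microscopic model.

\subsection{Outline of the results}

Our microscopic model is the generator $K=\sum_{m\ge1}mh_m$ of Baxter's
corner transfer matrix \cite{Ba,Th}. Here $h_m$ is the local energy of the
ABF chain. In the coordinate $x=\log m$, the continuum picture of $K$ is a
conformal Hamiltonian plus a perturbation of strength $(e^x/\xi)^{4/r}$,
where $\xi$ is the crossover length. On the scale $s=\log m/\log\xi$ this
strength becomes a step at $s=1$. Thus $K$ realizes the situation that
defines the wall.

This picture serves only as motivation. We prove the following for every
$r\ge5$, in the limit $\xi\to\infty$.
\begin{enumerate}
\item The spectrum of $K$, in the sectors we construct, is that of the
modules over \eqref{coset} twisted by the exchange of the level one factors
(Theorem \ref{thm:states}). This holds even before the limit.
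\item The range $0<s<1$ carries the stress tensor of $M_r$, the range
$1<s<2$ carries that of $M_{r-1}$, and they meet at $s=1$ with Gaiotto's
gluing (Theorem \ref{thm:wall} and Corollary \ref{cor}).
\end{enumerate}

We start from the coset construction of Jimbo, Miwa and Ohta \cite{JMOh},
but take modules of \emph{negative} nome. As $q\to1$ the odd modes of
$U_q(\slth)$ then become a Heisenberg algebra and decouple. The even modes
remain, and form a winding subalgebra in the sense of \cite{KW,Bo}. This is
the origin of the twist. A related limit of the deformed Virasoro algebra
was studied in \cite{IOY}.

The analytic task is to locate, in the limit, an observable which involves
about $\xi^s$ sites. For observables near the corner we use the type II VO's
and the maximum principle. For those far from it we use the type I VO's, with
the inequalities of Harnack and Landau--Kolmogorov.

\subsection{Plan of the text}

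Section 2 states the theorems. Section 3 treats the modules of negative
nome, and section 4 the VO's. In section 5 we prove the main theorem.
Section 6 discusses its scope. Appendix A contains an estimate for the
$q$-KZ equation, and Appendix B the facts needed from conformal field theory.

\section{Corner Hamiltonian and domain wall}

Throughout, $r\ge5$ is an integer, $k=r-4$, and $q=e^{-\ve}$ with $\ve>0$.
We write $(z;p)_\infty=\prod_{n\ge0}(1-zp^n)$ and
$\Theta_p(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty$. Estimates refer to
small $\ve$, and $C,c$ denote positive constants independent of $\ve$. A
vector in a graded space is \emph{finite} if it has finitely many
homogeneous components.

\subsection{The lattice model}

Set
\begin{equation}\label{theta}
[u]=q^{2u^2/r-u}\,\Theta_{-q^r}(q^{2u}).
\end{equation}
This function is odd and satisfies $[u+r]=-[u]$. Its zeros form the lattice
generated by $r$ and $\frac r2+\frac{\pi i}{2\ve}$. It is therefore a
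constant multiple of
\[
\sin\frac{\pi u}r\,\prod_{n\ge1}
\Bigl(1-2p_0^n\cos\frac{2\pi u}r+p_0^{2n}\Bigr),
\qquad p_0=-e^{-\pi^2/r\ve}.
\]
The range $-1<p_0<0$ is regime IV of \cite{ABF}, and $\ve\to0$ is the
critical limit. We put
\[
\xi=|p_0|^{-r/4}=e^{\pi^2/4\ve}.
\]

A path is a sequence $a_0,a_1,\dots$ in $\{1,\dots,r-1\}$ with
$|a_m-a_{m+1}|=1$. We fix $a_0=a$. Let $\cA_n$ be the algebra of matrices
indexed by the paths $(a_0,\dots,a_n)$ which preserve $a_n$. These are the
observables on the first $n$ sites, and $\cA_n\subset\cA_{n+1}$.

The face operator $W_m(u)\in\cA_{m+1}$ changes only $a_m$. If
$a_{m-1}\ne a_{m+1}$ it is multiplication by $[1-u]/[1]$. If
$a_{m-1}=a_{m+1}=j$, its diagonal entries at $a_m=j\pm1$ and its
off-diagonal entries are, respectively,
\begin{equation}\label{face}
\frac{[j\pm u]}{[j]},\qquad
\frac{[u]}{[1]}\,\frac{\sqrt{[j-1][j+1]}}{[j]}.
\end{equation}

\begin{dfn}[Corner Hamiltonian]
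We set $h_m=-W_m'(0)$ and $K=\sum_{m\ge1}mh_m$. For $Y\in\cA_n$ the
commutator $[K,Y]$ is a finite sum.
\end{dfn}

\subsection{The wall}

Let $L_k(b)$, $1\le b\le k+1$, be the unitary $\slth$-module of level $k$
whose top component has dimension $b$. Put $L_1=L_1(1)\oplus L_1(2)$. On
$L_k(b)\otimes L_1$ consider the $\slt$-valued currents
\[
A(\theta)=2\sum_nA_ne^{-2in\theta},\qquad
J(\theta)=\sum_nJ_ne^{-in\theta},\qquad
\tilde J(\theta)=J(\theta+\pi),
\]
where $A_n$ and $J_n$ act on the first and second factor. Locally in $\theta$
these are commuting currents of levels $k,1,1$. The shift
$\theta\to\theta+\pi$ fixes $A$ and exchanges $J$ with $\tilde J$.

The diagonal current $A+J+\tilde J$ has modes $A_n+J_{2n}$ and level $k+2$.
Decompose under it:
\begin{equation}\label{twisted}
L_k(b)\otimes L_1=\bigoplus_{a=1}^{r-1}L_{k+2}(a)\otimes\Omega_{a,b}.
\end{equation}
We identify $\Omega_{a,b}$ with the Hilbert space of highest weight vectors.
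It is a module over \eqref{coset}, twisted by the exchange of the level one
factors. Let $D$ be the degree operator, for which $A_{-n}$ has degree $2n$
and $J_{-n}$ has degree $n$.

Write $S[\,\cdot\,]$ for the Sugawara field of a current, up to an additive
constant. The coset fields
\begin{align*}
T_\UV&=S[A+\tilde J]+S[J]-S[A+\tilde J+J],\\
T_\IR&=S[A]+S[J]-S[A+J]
\end{align*}
act on $\Omega_{a,b}$. On any open interval of length $\pi$ they are Virasoro
fields of central charges $c_r$ and $c_{r-1}$.

\begin{dfn}[Stress tensor with a wall]
For $\theta\in[-\pi,\pi]$, with the ends identified, we set
\[
T(\theta)=\begin{cases}T_\UV(\theta)&(|\theta|<\pi/2),\\
T_\IR(\theta)&(|\theta|>\pi/2).\end{cases}
\]
\end{dfn}

The two points $\theta=\pm\pi s/2$ carry the right and left moving stress
tensors at the position $s$ of a segment $0\le s\le2$. At $s=1$ the
incoming pair $\bigl(T_\UV(\frac\pi2),T_\IR(-\frac\pi2)\bigr)$ is taken to
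the outgoing pair $\bigl(T_\UV(-\frac\pi2),T_\IR(\frac\pi2)\bigr)$ by the
exchange $J\leftrightarrow\tilde J$. This is Gaiotto's gluing. Moreover
$T_\UV(\theta)+T_\IR(\theta+\pi)$ is the stress tensor of \eqref{coset}, so
$D=\frac1{2\pi}\int T(\theta)\,d\theta$ up to a constant.

For smooth real $f$ vanishing near $\pm\pi/2$, the operator $T(f)=\int fT$
is essentially self-adjoint on finite vectors (Appendix B).

\subsection{Statement of the theorems}

\begin{thm}\label{thm:states}
Let $0<q<1$, $1\le a\le r-1$ and $1\le b\le r-3$. The Hilbert space
$\Omega_{a,b}(q)$ of Proposition \ref{prop:branch} has the same graded
dimension as $\Omega_{a,b}$. It carries a $*$-representation of
$\bigcup_n\cA_n$, and its degree operator satisfies
\[
2\ve\,[D,Y]=[K,Y]\qquad(Y\in\cA_n)
\]
between finite vectors.
\end{thm}

Thus $2\ve D$ is the corner Hamiltonian in this representation, and a vector
of lowest degree is a ground state of $K$. Proposition \ref{prop:branch} also
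provides graded unitary maps $\Omega_{a,b}(q)\simeq\Omega_{a,b}$. We use them
to let the lattice observables act on one fixed space.

\begin{thm}\label{thm:wall}
Let $\ve\to0$ along a sequence, and let $n=n(\ve)$ satisfy
$\log n/\log\xi\to s\in(0,2)$. Let $Y_\ve$ be operators on $\Omega_{a,b}$ of
norm at most $1$ which converge weakly to $Y$.
\begin{enumerate}
\item[(i)] If $Y_\ve$ commutes with $\cA_n$, then $Y$ commutes with $T(f)$
for all $f$ supported in $|\theta|<\pi s/2$.
\item[(ii)] If $Y_\ve\in\cA_n$, then $Y$ commutes with $T(f)$ for all $f$
supported in $|\theta|>\pi s/2$.
\end{enumerate}
\end{thm}

Conversely, the stress tensor is recovered from the lattice.

\begin{cor}\label{cor}
If $f$ is supported in $|\theta|<\pi s/2$, then $e^{iT(f)}$ is a strong limit
of uniformly bounded elements of $\cA_n$. If $f$ is supported in
$|\theta|>\pi s/2$, it is a strong limit of uniformly bounded operators
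commuting with $\cA_n$.
\end{cor}

\begin{proof}
Let $\mathcal M_\ve$ be von Neumann algebras on one separable Hilbert space.
The commutant theorem of Haagerup and Winsl{\o}w \cite{HW} states that
$(\limsup\mathcal M_\ve)'=\liminf\mathcal M_\ve'$. That is, an operator which
commutes with all weak limit points of bounded sequences from
$\mathcal M_\ve$ is a strong limit of a bounded sequence from
$\mathcal M_\ve'$. Apply this to $\cA_n'$ and to $\cA_n$.
\end{proof}

\section{Modules of negative nome}

\subsection{Previous results}

We use the conventions of \cite{JMOh,JKOS1} for $U_q(\slth)$. The generators
are $e_i,f_i,t_i$ $(i=0,1)$, with
\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad
\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i .
\]
Put $\gamma=t_0t_1$. A highest weight with $t_1=q^{b-1}$ has \emph{label} $b$
and \emph{nome} $p=\gamma^2q^4$. The degree $D$ counts the number of $f_0$'s.
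The Verma module is $M(\nu)$ and its irreducible quotient is $V(\nu)$. The
two-dimensional evaluation module $\C^2_z$ has basis $v_\pm$, and the
dual that we use is isomorphic to $\C^2_{q^{-2}z}$.

The anti-involution $e_i\mapsto qt_if_i$, $t_i\mapsto t_i$ is compatible with
$\Delta$ and defines contravariant bilinear forms. Suppose $t_0^2,t_1^2$ are
real. Then the form is real on the real span of the monomials in $f_0,f_1$
applied to the highest weight vector. We extend it from there to a Hermitian
form, which may be indefinite, and write $\dagger$ for the adjoint.

We shall use four known facts.

\medskip\noindent{\bf (P1) $L$ operators} \cite{RS,FR,JKOS1}.
The universal $R$ matrix $\mathcal R$ acts on $\C^2_z\otimes\C^2_1$ as
\[
R(z)=\frac{q^{-1/2}(q^2z;q^4)_\infty^2}{(z;q^4)_\infty(q^4z;q^4)_\infty}
\left(1\oplus\frac1{1-q^2z}
\begin{pmatrix}q(1-z)&1-q^2\\(1-q^2)z&q(1-z)\end{pmatrix}\oplus1\right).
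\]
Evaluate the first component of $\mathcal R$ and of
$(\mathcal R^{(21)})^{-1}$ in $\C^2_z$, and remove the shift of $z$ on the
right. This gives $2\times2$ matrices $L^\pm(z)$, power series in
$z^{\pm1}$, with quantum determinant $1$. They satisfy
\begin{align}
R(z/w)L_1^\pm(z)L_2^\pm(w)&=L_2^\pm(w)L_1^\pm(z)R(z/w),\label{RLL1}\\
L_2^-(w)L_1^+(z)&=R(z/w)L_1^+(z)L_2^-(w)R(\gamma^{-2}z/w)^{-1},\label{RLL2}\\
\Delta L^\pm(z)&=L^\pm_{\rm right}(z)\,
L^\pm_{\rm left}(\gamma_{\rm right}^{\mp1}z),\label{cop}\\
L^+(z)^\dagger&=L^-(1/\bar z)^{-1}.\label{adj}
\end{align}
The entries of $L^+$ are real polynomials in $f_0,f_1,t_1^{\pm1/2}$, and
$f_0,f_1$ occur among them up to Cartan factors. Write
$L^\pm(z)=1+\ve\sum_{n\ge0}x_n^\pm z^{\pm n}$. In the usual classical limit
the entries of $x^\pm_n$ span $\slt\otimes t^{\mp n}$ for $n>0$, and those of
$x_0^+,x_0^-$ together span $\slt$.

\medskip\noindent{\bf (P2) Sum formula.}
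For $q$ not a root of unity, the Shapovalov determinant is a nonzero multiple
of a product of factors $q^{2(\nu+\rho,\mu)}-q^{m(\mu,\mu)}$, over positive
roots $\mu$ and $m\ge1$, with the classical exponents \cite{Jo,Da}. As in
\cite{KK}, when $|p|\ne1$ the Jantzen filtration then satisfies
\[
\sum_{j>0}\ch M(\nu)^j=\sum\ch M(\nu-m\mu).
\]
The right sum is over the pairs $(\mu,m)$, with $\mu$ real, whose factor
vanishes.

\medskip\noindent{\bf (P3) Level one} \cite{DFJMN,JM,JMOh}.
The form on $\cH=V(\Lambda_0)\oplus V(\Lambda_1)$ is positive. There are
intertwiners
\[
\Phi(z):\cH\to\cH\otimes\C^2_z,\qquad \Psi^*(z):\C^2_z\otimes\cH\to\cH
\]
which exchange the two summands. We take them to be series in integral
powers of $z$, with leading matrix element $1$. Put $z=z_1/z_2$. The matrix
elements of $\Phi(z_2)\Phi(z_1)$, of $\Psi^*(z_2)\Psi^*(z_1)$, and of the two
mixed products are Laurent polynomials times, respectively,
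\begin{equation}\label{twopt}
\frac{(q^6z;q^4)_\infty}{(q^4z;q^4)_\infty},\qquad
\frac{(z;q^4)_\infty}{(q^{-2}z;q^4)_\infty},\qquad
\frac{(q^3z;q^4)_\infty}{(qz;q^4)_\infty}.
\end{equation}
For the leading matrix elements these polynomials are regular at $q=1$.
With $P$ the flip and $g=(q^4;q^4)_\infty/(q^2;q^4)_\infty$, we have
\begin{gather}
\textstyle\sum_j\Phi_j(1)^\dagger\Phi_j(1)=g,\qquad
\Phi_j(1)\Phi_{j'}(1)^\dagger=g\,\delta_{jj'},\label{inv}\\
\Phi(z_2)\Phi(z_1)=\text{scalar}\times PR(z)\,\Phi(z_1)\Phi(z_2),\label{exch1}\\
\Psi^*(z)\Phi(1)=\tau_i(z)\,\Phi(1)\Psi^*(z)\quad\text{on }V(\Lambda_i).
\label{mixed}
\end{gather}
Each $\tau_i$ is a monomial times $\Theta_{q^4}(qz)/\Theta_{q^4}(q/z)$, and
\begin{equation}\label{tau}
\tau(z):=\tau_0(z)\tau_1(z)=z^{-1}\Theta_{q^4}(qz)^2/\Theta_{q^4}(q/z)^2 .
\end{equation}

\medskip\noindent{\bf (P4) Two-point functions} \cite{FR,IIJMNT,JMOh,JKOS1}.
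Consider intertwiners $\varphi(z):V(\nu)\to V(\nu')\otimes\C^2_z$ at nome
$|p|<1$, normalized in the same way. Take labels $a\to a'\to a''$. The
leading matrix element of $\varphi(z_2)\varphi(z_1)$ is a power series
$G^{a'}(z)$. For fixed $a,a''$ these series are the columns of a square
matrix $G(z)$ of size $1$ or $2$. The matrices $G(0)^{\pm1}$ are regular at
$q=1$ for $a\ge1$. The $q$-KZ equation reads
\begin{equation}\label{qKZ}
G(z)=B(z)\,G(pz)\,\Lambda .
\end{equation}
Here $B(z)$ is $R(pz)^{-1}$ up to the flip and a diagonal factor. This factor
and $\Lambda$ are diagonal matrices of fixed powers of $q$. In size $2$ the
entries of $\Lambda$ have ratio $q^{2a}$.

Put $z=q^{-2u}$. The connection matrix $G(z)^{-1}PR(z)G(1/z)$ is the face
operator \eqref{face} with $[u]$ replaced by $q^{-u}\Theta_p(q^{2u})$. This
holds up to a common scalar and a constant rescaling of each $\varphi$.

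These statements are identities of meromorphic functions of $p,q^{2a},z$. In
particular they hold for negative $p$.

\subsection{Contraction}

\begin{dfn}[Modules of negative nome]
For $\ell\ge3$ and $1\le b\le\ell-1$, let $N_\ell(b)=V(\lambda)$, where
$\lambda$ has label $b$ and $\gamma=\sqrt{-1}\,q^{\ell/2-2}$. Its nome is
$p=-q^\ell$.
\end{dfn}

Call a root \emph{even} or \emph{odd} according to its coefficient of
$\alpha_0$. The even roots are those of the winding subalgebra
$\slt[t^{\pm2}]$, whose simple roots are $\alpha_1$ and
$\beta=2\alpha_0+\alpha_1$.

Let $\cO$ be the ring of germs of holomorphic functions of $\sqrt\ve$ at $0$.
Rescale the odd modes:
\[
y_n^\pm=x_n^\pm\quad(n\text{ even}),\qquad
y_n^\pm=\sqrt\ve\,x_n^\pm\quad(n\text{ odd}).
\]
We write $y$ for any entry of these matrices. For $q$ an indeterminate, the
\emph{lattice} of $N_\ell(b)$ is the $\cO$-span of the monomials in the $y^+$
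applied to the highest weight vector. Its weight spaces are free of finite
rank. By \emph{reduction} we mean reduction modulo $\sqrt\ve$. In $\cH$ we
use the usual lattice, whose reduction is $L_1$.

\begin{prop}\label{prop:contr}
(i) The lattice is stable under all $y$, and its reduction is
$\F\otimes L_{\ell-2}(b)$. The odd $y$ generate a Heisenberg algebra with
Fock space $\F$, and $\ch\F=\prod_{\mu>0\ \rm odd}(1-e^{-\mu})^{-1}$. An even
$y$ acts as $Q_y+A_y$. Here $Q_y$ is quadratic in the odd generators, and
$A_y$ is the corresponding element of the winding subalgebra acting on
$L_{\ell-2}(b)$, up to a scalar in weight zero.

(ii) The form is regular on the lattice. It reduces on
$1\otimes L_{\ell-2}(b)$ to the standard positive form.

(iii) For every $0<q<1$ we have $\ch N_\ell(b)=\ch\F\cdot\ch L_{\ell-2}(b)$.
\end{prop}

\begin{proof}
\emph{Step 1: the limiting relations.}
For $n\ge1$, the coefficient of $z^n$ in $R(z)$ is $\ve\,\mathsf C+O(\ve^2)$,
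where $\mathsf C=h\otimes h+2e\otimes f+2f\otimes e$. Since
$\gamma^2=-1+O(\ve)$,
\[
R(z)R(\gamma^{-2}z)^{-1}=1+2\ve\,\mathsf C\sum_{n\ \rm odd}z^n+O(\ve^2).
\]
In $L^\pm-1$ an even $y$ comes with $\ve$ and an odd $y$ with $\sqrt\ve$.
Equation \eqref{RLL2} therefore moves a $y^-$ to the right of a $y^+$, with
coefficients in $\cO$. Induction on the length of a monomial shows that the
lattice is stable.

Comparing orders in \eqref{RLL1} and \eqref{RLL2}, we find on the reduction:
\begin{itemize}
\item The commutator of two odd generators is a scalar. It pairs $y_n^-$ with
$y_n^+$ through $2\mathsf C$, and vanishes otherwise.
\item The commutator of an even and an odd generator is linear in the odd
ones.
\item The commutator of two even generators is linear in the even ones, plus
terms of degree $0$ and $2$ in the odd ones.
\end{itemize}
The coefficients of the linear terms use only $\gamma^2\to-1$. The quantum
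determinant shows that $\tr y_n^\pm$ reduces to zero for odd $n$, and to a
quadratic expression in the odd generators for even $n$.

The odd generators thus form a nondegenerate Heisenberg algebra, and the
reduction is $\F\otimes E$, where $E$ is the space of vacuum vectors.

\emph{Step 2: the currents on $E$.}
An even $y$ acts on the Heisenberg algebra by a derivation. This derivation
is implemented by a normally ordered quadratic expression $Q_y$, and
$A_y=y-Q_y$ acts on $E$ alone. We have
$[A_y,A_{y'}]=[y,y']-[Q_y,Q_{y'}]$. This is a linear combination of the
$A$'s plus an operator on $\F$, which must be a scalar.

To find the structure constants, apply the same argument to
$N_\ell(b)\otimes\cH$, where again $\gamma^2\to-1$. By \eqref{cop}, an odd
$y$ reduces there to $y\otimes1$ and an even one to $y\otimes1+1\otimes y$.
Hence $A_y$ becomes $A_y\otimes1+1\otimes y$. Both families obey the same
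linear commutation relations up to scalars, so these are the relations of
$\slt[t^{\pm2}]$. Therefore $E$ is a highest weight module over its central
extension.

By \eqref{adj}, $y^\dagger$ is a polynomial in the $y$'s with coefficients in
$\cO$. For odd $y$ it reduces to an odd generator. For even $y$ it reduces to
the classical adjoint plus a quadratic expression in the odd generators. So
the form is regular, and on $E$ it is contravariant for the $A$'s.

\emph{Step 3: the highest weight of $E$.}
In (P2) the factors of odd roots never vanish, since $p<0$. For even roots,
the sum formula is that of the winding subalgebra with
$(\lambda+\rho,\alpha_1)=b$ and $(\lambda+\rho,\beta)=\ell-b$. So every
composition factor of $M(\lambda)$ is a $V(\nu)$ with $\nu$ in the shifted
orbit of $\lambda$ under the reflections in $\alpha_1$ and $\beta$.

Define the \emph{depth} of $m_0\alpha_0+m_1\alpha_1$ as $2m_1-m_0$. It is
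zero for $\beta$, and positive for all positive roots except
$\alpha_0,\beta$. Put $\ch^0=(1-e^{-\alpha_0})\ch$. The part of least depth
in $\ch^0M(\nu)$ is $e^\nu/(1-e^{-\beta})$. Let $m=(\nu+\rho,\beta)$. In the
sum formula only the term $\mu=\beta$ keeps the depth, and it occurs once if
$m>0$. Hence the part of least depth in $\ch^0V(\nu)$ is
\begin{equation}\label{ray}
e^\nu\,\frac{1-e^{-m\beta}}{1-e^{-\beta}}\quad(m>0),\qquad
\frac{e^\nu}{1-e^{-\beta}}\quad(m<0).
\end{equation}
Take $\nu=\lambda$. The $\beta$-string through the highest weight of $E$ has
length $\ell-b$, and the $\alpha_1$-string has length $b$. Thus $E$ is
integrable and equals $L_{\ell-2}(b)$. This proves (i) and (ii).

\emph{Step 4: specialization.}
Specialize the generic module at a given $q\in(0,1)$. We obtain a highest
weight module $N'$ with the character in (iii). Since $L_{\ell-2}(b)$ is
integrable, $\ch^0N'$ has finitely many terms of each depth.

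Let $V(\nu)$ be a composition factor of $N'$. As $t_0^2<0$, it has no nonzero
finite-dimensional submodule over $\br{e_0,f_0,t_0}$. So $f_0$ is injective
on it, and $\ch^0V(\nu)$ has nonnegative coefficients. Now \eqref{ray}
forces $(\nu+\rho,\beta)>0$. Also $(\nu+\rho,\alpha_1)>0$, because $f_1$ is
locally nilpotent. Hence $\nu=\lambda$, and $N'$ is irreducible.
\end{proof}

\subsection{Space of states}

\begin{prop}\label{prop:branch}
For $0<q<1$ and $1\le b\le r-3$ we have
\[
N_{r-2}(b)\otimes\cH=\bigoplus_{a=1}^{r-1}N_r(a)\otimes\Omega_{a,b}(q),
\]
where $\Omega_{a,b}(q)$ is the space of singular vectors of label $a$. The
form on $\Omega_{a,b}(q)$ is positive. The singular vectors of label $a$ in
the lattice reduce onto $1\otimes\Omega_{a,b}$, with its form.
\end{prop}

\begin{proof}
By Proposition \ref{prop:contr}(iii) and \eqref{twisted}, the composition
factors are the $N_r(a)$, with the graded multiplicities of $\Omega_{a,b}$.
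Their highest weights are dominant for $\alpha_1$ and $\beta$. By (P2) none
occurs in the Verma module of another. So there are no extensions between
them, and the sum is direct. The form on the tensor product is nondegenerate,
hence so is the form on $\Omega_{a,b}(q)$.

The singular vectors form a saturated submodule of the lattice. Their
reductions are killed by the odd raising generators, so they lie in
$1\otimes L_k(b)\otimes L_1$. They are also killed by the even ones, so they
lie in $1\otimes\Omega_{a,b}$. The dimensions agree.

In each degree the form is therefore positive for $q$ near $1$. It is
nondegenerate and continuous on $0<q<1$, so it is positive throughout.
\end{proof}

We complete $\Omega_{a,b}(q)$ to a Hilbert space. In each degree, choose an
$\cO$-basis and orthonormalize it. This identifies that degree with the same
degree of $\Omega_{a,b}$ for small $\ve$. For other $\ve$ any unitary
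identification will do.

\section{Vertex operators}

\subsection{Intertwiners}

\begin{lem}\label{lem:int}
Let $1\le b,b'\le\ell-1$. An intertwiner
$\varphi(z):N_\ell(b)\to N_\ell(b')\otimes\C^2_z$ exists exactly when
$|b-b'|=1$, and is unique once normalized.

Between lattice vectors, the matrix elements of $\varphi$, and of a product
of two $\varphi$'s, are combinations of the leading ones. The coefficients
are Laurent polynomials over $\cO$. The reduction of $\varphi(z)$ is
$1\otimes\varphi^{(\ell-2)}(z^2)$, where $\varphi^{(\ell-2)}$ is the primary
field of spin $1/2$ at level $\ell-2$.
\end{lem}

\begin{proof}
Consider $\C^2_z$-valued pairings of $M(\nu)$ with $M(\nu')$ which obey the
intertwining relations. Such a pairing is determined by its value on the two
highest weight vectors. This value can be any vector whose weight is the
difference of the labels.

The composition factors of $M(\lambda)$ have labels $\pm b+2\ell m$,
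$m\in\Z$. Only that of $V(\lambda)$ lies in $[0,\ell]$. If $M(\lambda)$
modulo the kernel of the pairing had a second singular vector, its label
could not be $b'\pm1$. It would then pair to zero, a contradiction. The same
holds on the other side, so the pairing descends to the irreducible modules.

By \eqref{cop} and \eqref{adj}, a generator $y$ can be moved through
$\varphi$ with coefficients in $\cO[z^{\pm1}]$. First remove the generators
from the ket, then from the bra. This gives the second assertion. After
reduction $\varphi$ commutes with the odd generators, hence with the $Q_y$,
and it intertwines the $A_y$.
\end{proof}

The second paragraph of the lemma holds for $\Phi$ and $\Psi^*$ by the same
proof, with $x$ in place of $y$. Both reduce to the spin $1/2$ field
$\varphi^{(1)}(z)$ on $L_1$.

The adjoint of an intertwiner is an intertwiner for the dual of $\C^2_z$. By
uniqueness,
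\begin{equation}\label{dual}
\varphi_j(1/\bar z)^\dagger=\pm q^{m}\varphi_{-j}(q^{-2}z),
\end{equation}
where the sign and the integer $m$ depend only on $j$ and the labels. The
same holds for $\Phi$ and $\Psi^*$.

Put $d(z)=\max(\ve,1-|z|)$. The following is proved in Appendix A.

\begin{lem}\label{lem:bound}
Let $p=-q^\ell$ and $1\le a\le\ell-1$. Then $G(z)^{\pm1}$ are holomorphic for
$|pz|\le q^{5/2}$, and there $\|G(z)^{\pm1}\|\le C\,d(z)^{-C}$.
\end{lem}

\subsection{Type I operators}

Fix $b$ and write $\Omega_a=\Omega_{a,b}(q)$. For an edge $e=(a\to a')$ with
$|a-a'|=1$, let $\bar e$ be the reversed edge. By Lemma \ref{lem:int},
\begin{equation}\label{defX}
1\otimes\Phi(z)=\sum_e\varphi_e(z)\otimes\tilde X_e(z),\qquad
\tilde X_e(z)=z^D\tilde X_e(1)z^{-D}:\Omega_a\to\Omega_{a'} .
\end{equation}
Concretely, $\tilde X_e$ is a component of $1\otimes\Phi$ compressed to the
singular vectors. Its matrix elements therefore converge as $\ve\to0$.

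\begin{prop}\label{prop:I}
For finite $v$,
\begin{equation}\label{Xbound}
\|\tilde X_e(z)v\|\le C\,d(z)^{-C}\qquad(\tfrac12\le|z|\le q^{-9/4}).
\end{equation}
There are multiples $X_e$ of $\tilde X_e$, by factors independent of $b$ and
of modulus between $\ve^C$ and $\ve^{-C}$, with the following properties for
$|z|=|z_1|=|z_2|=1$.
\begin{enumerate}
\item[(i)] $X(z)=(X_e(z))_e$ is unitary from $\Omega_a$ onto
$\bigoplus_{a'}\Omega_{a'}$, the sum being over the neighbours of $a$.
\item[(ii)] $X_e(z)^\dagger=c_eX_{\bar e}(q^{-2}z)$, where
$|c_ec_{\bar e}|=1$ and $|c_e|\le\ve^{-C}$.
\item[(iii)] $X(z_2)X(z_1)=\overline W(u)X(z_1)X(z_2)$, where
$z_1/z_2=q^{-2u}$. The matrix $\overline W(u)$ is unitary. Up to a scalar it
is the face operator with $[u]$ replaced by $q^{-2u^2/r}[u]$.
\end{enumerate}
\end{prop}

\begin{proof}
For finite $v\in\Omega_a$, $w\in\Omega_{a''}$, equation \eqref{defX} gives
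\begin{equation}\label{XX}
\br{w|\Phi(z_2)\Phi(z_1)|v}=\sum_{a'}G^{a'}(z_1/z_2)\,
\br{w|\tilde X_{a'\to a''}(z_2)\tilde X_{a\to a'}(z_1)|v}.
\end{equation}
The first function in \eqref{twopt} has positive Taylor coefficients and is
at most $(1-q^4|z|)^{-1}$. Since $r\ge5$, Lemma \ref{lem:bound} lets us solve
\eqref{XX} for $|z_1/z_2|\le q^{-5/2}$. By \eqref{dual},
$\tilde X_e(1/\bar z)^\dagger=\pm q^m\tilde X_{\bar e}(q^{-2}z)$. So
$\|\tilde X_e(z)v\|^2$ is such a matrix element with $z_1/z_2=q^2|z|^2$. This
proves \eqref{Xbound}.

Insert the second relation of \eqref{inv} into \eqref{XX}, at
$z_1/z_2=q^{-2}$. For edges $e,e'$ leaving the same height we get
$\tilde X_e\tilde X_{e'}^\dagger=m_e\delta_{ee'}$. The first relation, at
$z_1/z_2=q^2$, gives $\sum_en_e\tilde X_e^\dagger\tilde X_e=1$. The constants
$m_e,n_e$ depend only on $G$ and $g$, and are $O(\ve^{-C})$.

By \eqref{exch1}, \eqref{XX} and (P4), the $\tilde X_e$ satisfy (iii) up to a
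constant rescaling of the edges. Suppose one edge at a height $a$ had
$\tilde X=0$ and the other edge $e$ did not. The off-diagonal weight is
nonzero, so the exchange relation would give
$\tilde X_{\bar e}(z_2)\tilde X_e(z_1)=0$. Then
$\tilde X_e^\dagger\tilde X_e=0$, which is absurd. Not all $\tilde X_e$
vanish, so none does.

It follows that $m_e>0$ and $m_en_e=1$. Then $X_e=m_e^{-1/2}\tilde X_e$
satisfies (i). It satisfies (ii) too, where $|c_ec_{\bar e}|=1$ comes from
taking the adjoint twice. By (i) the exchange matrix is unitary, so its two
off-diagonal entries have equal modulus. We choose the phases of the $X_e$
successively in $a$ to obtain (iii).
\end{proof}

Set $U_n(\theta_1,\dots,\theta_n)=X(e^{i\theta_n})\cdots X(e^{i\theta_1})$.
It is unitary from $\Omega_a$ onto the sum of the $\Omega_{a_n}$ over all
paths $(a,a_1,\dots,a_n)$. Write $U_n=U_n(0,\dots,0)$. An element $Y\in\cA_n$
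acts on the path index. We represent it on $\Omega_a$ by $U_n^\dagger YU_n$.
This is faithful and compatible with $\cA_n\subset\cA_{n+1}$.

\begin{proof}[Proof of Theorem \ref{thm:states}]
Let $v,w$ be finite. By (iii) any factor of $U_n(\theta)$ can be moved next to
$v$, where it is analytic by \eqref{Xbound}. So $U_n(\theta)v$ is continuously
differentiable. Differentiating (iii) at $\theta=0$ gives
\[
(\partial_m-\partial_{m+1})U_nv=-\frac i{2\ve}\,\bar h_mU_nv,\qquad
\bar h_m=-\overline W_m'(0).
\]
Let $Y\in\cA_{n-1}$ and $F(\theta)=\br{U_n(\theta)w|YU_n(\theta)v}$. Then $F$
does not depend on $\theta_n$, and
$F(t,\dots,t)=\br{w|e^{itD}Ye^{-itD}|v}$. Now use
\[
\sum_{m=1}^n\partial_m=n\,\partial_n
+\sum_{m=1}^{n-1}m(\partial_m-\partial_{m+1}).
\]
We obtain $2\ve[D,Y]=[\sum_mm\bar h_m,Y]$.

Finally, the Gaussian factor in \eqref{theta} adds to $\bar h_m$ a constant
and a multiple of $a_{m-1}^2-2a_m^2+a_{m+1}^2$. Weighted by $m$, these terms
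telescope to $a_0^2$ and terms at the far end. All of them commute with $Y$.
\end{proof}

\subsection{Type II operators}

Following \cite{JMOh}, define for $|b-b'|=1$
\[
\Psi(z)=\sum_{j=\pm}\varphi_j(z)\otimes\Psi_j^*(z)=\sum_m\Psi_mz^m:\
N_{r-2}(b)\otimes\cH\to N_{r-2}(b')\otimes\cH .
\]
It commutes with $e_i,f_i,t_i$, so it maps $\Omega_{a,b}(q)$ to
$\Omega_{a,b'}(q)$. By \eqref{dual}, $\Psi(z)^\dagger$ is
$\pm q^m\Psi(q^{-2}/\bar z)$, with $b$ and $b'$ interchanged.

For finite $v$, the norm $\|\Psi(z)v\|^2$ is a finite sum of products of
two-point functions at the ratio $q^2|z|^2$. The second function in
\eqref{twopt} is then at most $(1-|z|^2)^{-1}$. With Lemma \ref{lem:bound}
this gives
\begin{equation}\label{Psibound}
\|\Psi(z)v\|\le C(1-|z|)^{-C}\qquad(\tfrac12\le|z|<1).
\end{equation}

\begin{prop}\label{prop:II}
Let $n$ be even, $Y\in\cA_n$, and $v,w$ finite. The functions
\[
F_-(z)=\br{w|Y\Psi(z)v}\quad(|z|<1),\qquad
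F_+(z)=\br{\Psi(z)^\dagger w|Yv}\quad(|z|>q^{-2})
\]
are restrictions of one meromorphic function on $\C^\times$. Its only
possible pole is at $z=q^{-1}$, and has order at most $n$.
\end{prop}

\begin{proof}
Extend $\Psi_m$ degree by degree to a closed operator. Let $\mathcal D$ be the
space of $v$ such that $\sum_mt^m\|\Psi_mv\|<\infty$ for $q<t<1$. It contains
the finite vectors. We claim that $X(1)$ preserves $\mathcal D$, and that
\begin{equation}\label{PsiX}
\Psi(z)X(1)v=\tau_i(z)X(1)\Psi(z)v\qquad(v\in\mathcal D,\ q<|z|<1).
\end{equation}
Here $i\equiv a-b\bmod2$.

Between finite vectors this is \eqref{mixed}, since both products converge on
this annulus by \eqref{twopt}. Write $\tau_i(z)=\sum_j\tau_{i,j}z^j$ there.
Then $\Psi_mX(1)v=\sum_j\tau_{i,j}X(1)\Psi_{m-j}v$ for finite $v$. Truncating
a vector of $\mathcal D$ in the degree does not increase any $\|\Psi_mv\|$.
So the identity extends to $\mathcal D$, by dominated convergence and
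closedness. This proves the claim.

Iterating, $\Psi(z)U_nv=\tau(z)^{n/2}U_n\Psi(z)v$. Hence
\[
\tau(z)^{n/2}F_-(z)=\sum_mz^m\br{U_nw|Y\Psi_mU_nv}\qquad(q<|z|<1).
\]
By \eqref{tau} we have $\tau(q^{-2}/z)=\tau(z)$. So the same argument gives
\[
\tau(z)^{n/2}F_+(z)=\sum_mz^m\br{\Psi_m^\dagger U_nw|YU_nv}
\qquad(q^{-2}<|z|<q^{-3}).
\]
On the right, $Y$ acts on the path index and commutes with $\Psi_m$. So the
two Laurent series are equal, and they converge on $q<|z|<q^{-3}$. There the
only zero of $\tau$ is a double zero at $q^{-1}$.
\end{proof}

\section{Localization of observables}

We now prove Theorem \ref{thm:wall}. Put $\theta_0=\pi s/2$, so that
\begin{equation}\label{n}
n=\exp\Bigl(\frac{\pi}{2\ve}\bigl(\theta_0+o(1)\bigr)\Bigr).
\end{equation}
We pass to subsequences freely.

\subsection{Observables far from the corner}

Fix $b$. For a family $Z=(Z_a)$ of bounded operators on the $\Omega_a$, set
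\[
\sigma_\theta(Z)_a=\sum_{e=(a\to a')}
X_e(e^{i\theta})^\dagger Z_{a'}X_e(e^{i\theta}),\qquad\sigma=\sigma_0 .
\]
By Proposition \ref{prop:I}(i) and (iii), the $\sigma_\theta$ are commuting
unital $*$-endomorphisms. They satisfy
\begin{equation}\label{shift}
X_e(e^{i\theta})\,\sigma_\theta(Z)=Z\,X_e(e^{i\theta}).
\end{equation}
The commutant of $\cA_n$ on $\Omega_a$ consists of the operators
$\sigma^n(Z)_a$.

Define $g_a>0$ by $g_1=1$ and $g_{a'}/g_a=|c_e|^2$. Put $\varrho=g_aq^{4D}$
on $\Omega_a$. A singular vector is determined by its component along the
highest weight vector of $N_{r-2}(b)$. So the graded dimension of $\Omega_a$
is at most that of $\cH$, and $\tr\varrho\le e^{C/\ve}$. The map
$\iota(Z)=\varrho^{1/4}Z\varrho^{1/4}$ takes values in the Hilbert--Schmidt
operators, with $\|\iota(Z)\|_2\le e^{C/\ve}\|Z\|$.

\begin{lem}\label{lem:harnack}
There are commuting self-adjoint contractions $\cT_\theta$ of the
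Hilbert--Schmidt space with $\cT_\theta\,\iota=\iota\,\sigma_\theta$. With
$\kappa=e^{\pi|\theta|/2\ve}$, they satisfy
\[
\bigl\|(\cT_\theta\cT_0-1)^m\,\cT_0^{\,n}\bigr\|\le(2\kappa m/n)^m
\qquad(m,n\ge1).
\]
\end{lem}

\begin{proof}
Between operators $\Xi$ supported in finitely many degrees, define
\begin{equation}\label{Tz}
(\cT(z)\Xi)_a=\sum_{e=(a\to a')}\frac{c_e}{|c_e|}\,
X_{\bar e}(z/q)\,\Xi_{a'}\,X_e(z/q).
\end{equation}
Its matrix elements are Laurent polynomials in $z$. By Proposition
\ref{prop:I}(ii), $\cT(e^{i\theta})$ is $\iota\,\sigma_\theta\,\iota^{-1}$.

For $|z|=q$ the map \eqref{Tz} is an isometry, by Proposition
\ref{prop:I}(i). For $|z|=q^{-1}$, rewrite each term as a phase times
$X_e(qz)^\dagger\,\Xi_{a'}\,X_{\bar e}(qz)^\dagger$. It is again an isometry.
By the maximum principle, $\cT(z)$ is a contraction for $q\le|z|\le q^{-1}$.
Put $\cT_\theta=\cT(e^{i\theta})$. The relation
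$\cT_\theta\,\iota=\iota\,\sigma_\theta$ extends to all $Z$ by truncation.

Proposition \ref{prop:I}(ii) also says that $X_e\varrho^{1/2}$ is a phase
times $\varrho^{1/2}X_{\bar e}^\dagger$. It follows that
$\tr(\varrho^{1/2}Z\varrho^{1/2}\sigma_\theta(Z'))$ is symmetric in $Z,Z'$.
So $\cT_\theta$ is self-adjoint.

The functions ${\rm Re}\,\br{\Xi|(1\mp\cT(e^{i\theta}))\Xi}$ are nonnegative
and harmonic in the strip $|{\rm Im}\,\theta|<\ve$. The map
$e^{\pi\theta/2\ve}$ takes this strip to the right half plane. Harnack's
inequality then gives
\[
1\mp\cT_\theta\le\kappa\,(1\mp\cT_0).
\]
At a point $(t_\theta,t_0)$ of the joint spectrum we therefore have
$|t_\theta t_0-1|\le(\kappa+1)(1-|t_0|)$. It remains to note that
$(1-t)^mt^n\le(m/n)^m$ on $[0,1]$.
\end{proof}

To pass from this lemma to states of low degree costs a factor $e^{C/\ve}$,
which may exceed $n/\kappa$. We absorb that factor by taking $m$ large.

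\begin{lem}\label{lem:mix}
Let $\theta_1<\theta_0$, and let $n$ satisfy \eqref{n}. There is $c>0$ such
that
\[
\bigl|\br{w|(\sigma_\theta\sigma-1)\sigma^n(Z)|v}\bigr|\le e^{-c/\ve}
\]
for $|\theta|\le\theta_1$, $\|Z\|\le1$, and all unit vectors $v,w$ in the
subspace $D\le\ve^{-2}$.
\end{lem}

\begin{proof}
Put $s_j=\br{w|(\sigma_\theta\sigma)^j\sigma^n(Z)|v}$ for $j\ge0$. Then
$|s_j|\le1$. We have
$\|\varrho^{-1/4}v\|,\|\varrho^{-1/4}w\|\le e^{C/\ve}$, and
$\kappa/n\le e^{-c_1/\ve}$ for some $c_1>0$. By Lemma \ref{lem:harnack}, the
$m$-th differences of $(s_j)$ are bounded by
\[
\mu=e^{C/\ve}\bigl(2m\,e^{-c_1/\ve}\bigr)^m,
\]
with $C$ independent of $m$. Fix $m>2C/c_1$.

The Landau--Kolmogorov inequality now gives $|s_1-s_0|\le C_m\mu^{1/m}$,
which is the assertion. To see that inequality, take the polynomial of degree
less than $m$ which interpolates $s_0,\dots,s_{m-1}$. It differs from $s_j$ by
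at most $j^m\mu$. So it is bounded by $2$ at the integers in
$[0,\mu^{-1/m}]$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}(i)]
Write $Y_\ve=\sigma^n(Z)_a$, where $\|Z\|\le1$ and $Z$ is supported on heights
of one parity. The family $\hat Y_\ve=\sigma^n(Z)+\sigma^{n+1}(Z)$ extends
$Y_\ve$ to all heights and has norm at most $1$. We may assume that it
converges weakly to $\hat Y$.

With $E_\theta=\sigma_\theta\sigma-1$ we have
\[
(\sigma_\theta-1)\hat Y_\ve
=(E_\theta-E_0)\sigma^{n-1}(Z)+E_\theta\,\sigma^n(Z).
\]
Let $v,w$ be finite. By \eqref{shift},
\[
\br{w|[\hat Y_\ve,X_e(e^{i\theta})]|v}
=\br{X_e(e^{i\theta})^\dagger w\,|\,(\sigma_\theta-1)(\hat Y_\ve)\,v}.
\]
By \eqref{Xbound} and Proposition \ref{prop:I}(ii),
$\|q^{-D/4}X_e^\dagger w\|\le\ve^{-C}$. So the part of $X_e^\dagger w$ with
$D>\ve^{-2}$ is exponentially small. Lemma \ref{lem:mix} applies to the rest.
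The normalizing factors are only powers of $\ve$, and we conclude that
\begin{equation}\label{comm}
\br{w|[\hat Y_\ve,\tilde X_e(e^{i\theta})]|v}\longrightarrow0
\end{equation}
uniformly on compact subsets of $|\theta|<\theta_0$.

By \eqref{Xbound}, the Fourier modes of $\tilde X_ev$ and
$\tilde X_e^\dagger w$ are polynomially bounded, uniformly in $\ve$. Each mode
converges. After smearing with a test function these vectors therefore
converge in norm. So \eqref{comm} shows that $\hat Y$ commutes on
$|\theta|<\theta_0$ with the limit $\overline X_e$ of $\tilde X_e$, in the
sense of Appendix B.

Let $\hat Y$ act on $L_k(b)\otimes L_1$ through \eqref{twisted}. The classical
form of \eqref{defX} is
\[
1\otimes\varphi^{(1)}(z)=\sum_e\varphi_e^{(k+2)}(z^2)\otimes\overline X_e(z).
\]
Hence $\hat Y$ commutes with $\varphi^{(1)}$ on $|\theta|<\theta_0$. By Lemma
\ref{lem:gen}(a) it commutes with $J$ there. It commutes with $A+J+\tilde J$
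everywhere.

For $|\theta|<\theta_0$ it thus commutes with $J$ and $A+\tilde J$, and so with
$T_\UV$ by Lemma \ref{lem:gen}(b). If $\pi/2<|\theta|<\theta_0$, then the
opposite point $\theta+\pi$ lies in the same arc. So $\hat Y$ commutes there
with $\tilde J$ and $A$ separately, and hence with $T_\IR$.
\end{proof}

\subsection{Observables near the corner}

\begin{proof}[Proof of Theorem \ref{thm:wall}(ii)]
We may take $n$ even. The element $Y_\ve\in\cA_n$ acts on $\Omega_{a,b}$ for
every $b$, and we let it act by zero at the other heights. We may assume weak
convergence to $Y$ on all these spaces.

By Lemma \ref{lem:int}, $\Psi(z)$ reduces to the $\slt$-invariant combination
$\psi(z)$ of $\varphi^{(k)}(z^2)\otimes\varphi^{(1)}(z)$. By \eqref{Psibound},
$\Psi(z)v\to\psi(z)v$ in norm for $|z|<1$. The adjoints converge in the same
way for $|z|>1$.

Let $F_\ve$ be the function of Proposition \ref{prop:II}. Fix
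$\theta_1>\theta_0$, and $\delta>0$ with $(1+\delta)\theta_0<\theta_1$.
Consider the annulus $q^\delta\le|z|\le q^{-2-\delta}$. On its boundary
$|F_\ve|\le\ve^{-C}$, by \eqref{Psibound}. Let $\Gamma$ be its Green function
with pole at $q^{-1}$. The maximum principle gives
\[
\log|F_\ve(z)|\le C\log(1/\ve)+n\,\Gamma(z).
\]
In the coordinate $\log z$ the annulus is a periodic strip of half width
$(1+\delta)\ve$. Hence, for $\theta_1\le|\arg z|\le\pi$,
\[
\Gamma(z)\le C\exp\Bigl(-\frac{\pi\theta_1}{2(1+\delta)\ve}\Bigr).
\]
By \eqref{n}, $n\Gamma\to0$ there. Outside the annulus we use
\eqref{Psibound} directly. Together these give
\[
|F_\ve(z)|\le C\,\bigl|\log|z|\bigr|^{-C}
\qquad\bigl(|\arg z|\ge\theta_1,\ \tfrac12\le|z|\le2\bigr).
\]
The logarithm of this bound is locally integrable, and $\log|F_\ve|$ is
subharmonic. So the $F_\ve$ are locally uniformly bounded inside this region,
including on the unit circle.

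By Montel's theorem, $\br{w|Y\psi(z)v}$ and $\br{\psi(z)^\dagger w|Yv}$
continue each other analytically across the arc $|\theta|>\theta_0$. Their
boundary values agree, so $Y$ commutes with $\psi$ on this arc. By Lemma
\ref{lem:gen}(c), it commutes with $T_\IR$ on the whole arc.

Finally let $\theta_0<|\theta|<\pi/2$. Then both $\theta$ and $\theta+\pi$
lie in the arc. By Lemma \ref{lem:gen}(d), $Y$ commutes with $T_\UV$ there.
\end{proof}

\section{Discussions}

\subsection{Comparison with Gaiotto's construction}

In \cite{Ga} the wall is written as a boundary state of the folded theory
$M_r\times M_{r-1}$, built from a twisted brane of the coset \eqref{coset}.
We have worked in the other channel, on a segment. There the same gluing
appears as the twisted modules \eqref{twisted}, and $a,b$ label the
conditions at the two ends. We have not rederived the boundary state from
them.

Theorem \ref{thm:states} alone would not identify the wall, since a graded
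dimension does not say where the fields are located. Theorem \ref{thm:wall}
supplies this. It shows that the change of central charge occurs at the
scale $\xi=|p_0|^{-r/4}$, and that the infrared theory persists up to the
scale $\xi^2$.

The two nomes in Proposition \ref{prop:branch} are $-q^r$ and $-q^{r-2}$.
Their ratio is $q^2$, as in the level one elliptic algebra of \cite{JKOS2}.
For positive nome this ratio corresponds to a difference of one level, and
to a single minimal model. For negative nome only the even modes survive, the
difference becomes two levels, and two minimal models appear.

\subsection{Further issues}

\begin{enumerate}
\item Our theorems concern one integrable regularization of the flow. We have
not shown that other regularizations give the same wall. Nor have we shown
that the $r-3$ sectors exhaust the ground states of $K$.
\item The convergence is that of algebras of observables. It remains to prove
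that the energy density $mh_m$ itself converges to $T$, and to construct the
interpolating field theory at $m\sim\xi$.
\item Gaiotto proposed the same wall for the cosets
$\hat{\mathfrak g}_k\times\hat{\mathfrak g}_l\times\hat{\mathfrak g}_l/
\hat{\mathfrak g}_{k+2l}$. We expect negative nome to account for these also.
The proof of Lemma \ref{lem:harnack} would have to be changed when the
evaluation module is not self-dual.
\end{enumerate}

\appendix
\section{An estimate for the $q$-KZ equation}

We prove Lemma \ref{lem:bound}. The logarithm of the scalar factor of $R(z)$
is
\[
\frac\ve2+\sum_{n\ge1}\frac{1-q^{2n}}{1+q^{2n}}\,\frac{z^n}n ,
\]
which is $O(\ve/(1-|z|))$. The matrix part and its inverse have poles only at
$q^{\mp2}$. Hence
\begin{equation}\label{Bbound}
\|B(z)^{\pm1}-1\|\le C\ve/d(z)\qquad(|pz|\le q^{5/2}).
\end{equation}

Write $B(z)=\sum B_mz^m$. Let $\sum G_nz^n$ be a column of $G$, and let
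$\lambda$ be the corresponding entry of $\Lambda$. Equation \eqref{qKZ} says
\[
(1-p^n\lambda B_0)\,G_n=\lambda\sum_{m=1}^np^{n-m}B_mG_{n-m}.
\]
The matrix $\lambda B_0$ is diagonalized by $G(0)$. Its eigenvalues are $1$
and, in size $2$, one of $q^{\pm2a}$. For odd $n$ we have $p^n<0$. For even
$n\ge2$ we have $\ell n-2a\ge n$. Therefore
\[
\|(1-p^n\lambda B_0)^{-1}\|\le C\bigl(1+1/(n\ve)\bigr).
\]

By \eqref{Bbound}, $\|B_m\|\le C\ve(4/3)^m$ for $m\ge1$. So the numbers
$u_n=(3/4)^n\|G_n\|$ satisfy $u_n\le C(\ve+1/n)\sum_{m<n}u_m$. This gives
$u_n\le C(n+1)^Ce^{C\ve n}$, and $G$ is uniformly bounded for $|z|\le1/2$.
Since $G(0)^{-1}$ is bounded, $G^{-1}$ is uniformly bounded on a smaller fixed
disc.

From this disc we reach any $z$ with $|pz|\le q^{5/2}$ in $O(1/\ve)$ steps of
\eqref{qKZ}. By \eqref{Bbound}, the norms of $G^{\pm1}$ grow by at most
\[
\prod_j\Bigl(1+\frac{C\ve}{d(p^jz)}\Bigr)\le C\,d(z)^{-C}.
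\]
This completes the proof.

\section{Operator products}

We work on $\bigoplus_bL_k(b)\otimes L_1$. A \emph{field} is a series
$\chi(\theta)=\sum_\nu\chi_\nu e^{i\nu\theta}$ in which $\chi_\nu$ raises the
conformal energy by $\nu$, and such that
\[
\|\chi_\nu v\|+\|\chi_\nu^\dagger v\|\le C(1+|\nu|)^C\|(D+1)^Cv\|.
\]
The currents and their normally ordered products are fields. So are the spin
$1/2$ primary fields, whose modes are uniformly bounded \cite{Wa}, and hence
so is $\psi$. In sections 4 and 5 we dropped the fractional powers of $z$.
They depend only on the sectors and do not affect the commutation statements
made there.

A bounded operator $Y$ \emph{commutes with $\chi$ on an open arc} if
\[
\br{\chi(f)^\dagger w|Yv}=\br{w|Y\chi(f)v}
\]
for finite $v,w$ and all test functions $f$ supported in the arc. The identity
then holds on the smooth vectors of $D$. It therefore passes to products of
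smeared fields.

The field $T$ is quadratic in the currents. By the Sugawara formula and the
Cauchy--Schwarz inequality, $T(f)$ and $[D,T(f)]$ are bounded as forms by
$C(D+1)$. Nelson's commutator theorem \cite[Theorem X.36$'$]{ReS} then shows
that $T(f)$ is essentially self-adjoint on finite vectors. So an operator
which commutes with $T$ in the above sense commutes with $e^{iT(f)}$.

\begin{lem}\label{lem:ope}
Let $F(t,\theta)=\sum_\nu F_\nu(t)e^{i\nu\theta}$ have matrix elements
holomorphic in a fixed disc around $t=0$. Suppose that, for some real
$\alpha$, the series $t^{-\alpha}F$ is a finite sum of products
$\chi(\theta+t)\chi'(\theta)$ of fields when ${\rm Im}\,t<0$, and of products
$\chi(\theta)\chi'(\theta+t)$ when ${\rm Im}\,t>0$. If $Y$ commutes with all
these fields on an arc, then it commutes there with every Taylor coefficient
of $F$ at $t=0$.
\end{lem}

\begin{proof}
For finite $v$, the two product formulas give
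\[
\|F_\nu(t)v\|\le C(1+|\nu|)^C\,|{\rm Im}\,t|^{-C}e^{|\nu||{\rm Im}\,t|}.
\]
The function $\log\|F_\nu(t)v\|$ is subharmonic. Average it over circles of
radius $c/(1+|\nu|)$, and then apply Cauchy's estimate. We find that each
$t$-derivative of $F_\nu(t)v$ is polynomially bounded in $\nu$, for small real
$t$.

So after smearing in $\theta$ with $f$, the vector $F(t,f)v$ is smooth in $t$.
The same holds for the adjoint. Hence $\br{w|[Y,F(t,f)]|v}$ is smooth in $t$.
It vanishes for small $t>0$, where $F$ is a combination of products of fields
commuting with $Y$. Its derivatives at $t=0$ therefore vanish.
\end{proof}

\begin{lem}\label{lem:gen}
On any arc, the following hold for a bounded operator $Y$.
\begin{enumerate}
\item[(a)] If $Y$ commutes with $\varphi^{(1)}$, it commutes with $J$.
\item[(b)] If $Y$ commutes with a current, it commutes with its Sugawara
field.
\item[(c)] If $Y$ commutes with all components $b\to b\pm1$ of $\psi$, it
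commutes with $T_\IR$.
\item[(d)] If $Y$ commutes with $T_\IR(\theta)$ and $T_\IR(\theta+\pi)$, it
commutes with $T_\UV(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:ope}. For (b), take $t^2$ times the contracted
product of the current with itself.

For (a) and (c) we use the fusion and braiding of primary fields
\cite{TK,HL}. The vacuum channel of the operator product of two spin $1/2$
fields is a linear combination of their products over the intermediate
sectors, in either order. Its singularity at $t=0$ is a pure power. At level
one, $J$ appears at first order in this channel. This proves (a).

In the coordinate $\theta$, the substitution $z\to z^2$ is a dilation. It does
not change operator product expansions. So locally $\psi$ has the same
expansions as the singlet field of the untwisted theory $L_k\otimes L_1$. That
field commutes with $A+J$, and is primary for $T_\IR$ of weight
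$h=\frac14+\frac3{4(k+2)}$. Its product with itself, in the vacuum channel of
both factors, is a nonzero multiple of
\[
t^{-2h}\Bigl(1+\frac{2h}{c_{r-1}}\,t^2\,\bigl(T_\IR(\theta)+{\rm const}\bigr)
+\cdots\Bigr).
\]
This proves (c).

For (d), put $J_1=J$, $J_2=\tilde J$, $s_A=S[A]$ and $s_i=S[J_i]$. Let a dot
denote the invariant contraction of two currents. Up to constants,
$T_\IR(\theta)$ and $T_\IR(\theta+\pi)$ are $\omega_1$ and $\omega_2$, where
\[
\omega_i=\frac{s_A+ks_i-A\cdot J_i}{k+3},\qquad
\omega_{12}=\frac{s_1+s_2-J_1\cdot J_2}4 .
\]
The coefficient of the double pole in $\omega_1(\theta+t)\,\omega_2(\theta)$
is
\[
\frac{2s_A-A\cdot J_1-A\cdot J_2+k\,J_1\cdot J_2}{(k+3)^2}
=\frac{(k+3)(\omega_1+\omega_2)-4k\,\omega_{12}}{(k+3)^2}.
\]
Since $k\ge1$, $Y$ commutes with $\omega_{12}$. It remains to observe that
\[
T_\UV=\frac{(k+3)(\omega_1+\omega_2)+4\omega_{12}}{k+4}-\omega_2 .\qedhere
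\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABF} G.~E. Andrews, R.~J. Baxter and P.~J. Forrester.
Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities.
{\em J. Stat. Phys.}, 35:193--266, 1984.

\bibitem{JKOS2} M.~Jimbo, H.~Konno, S.~Odake and J.~Shiraishi.
Elliptic algebra $U_{q,p}(\slth)$: Drinfeld currents and vertex operators.
{\em Comm. Math. Phys.}, 199:605--647, 1999. math.QA/9802002.

\bibitem{Hu} D.~A. Huse.
Exact exponents for infinitely many new multicritical points.
{\em Phys. Rev.}, B30:3908, 1984.

\bibitem{JMOh} M.~Jimbo, T.~Miwa and Y.~Ohta.
Structure of the space of states in RSOS models.
{\em Int. J. Mod. Phys.}, A8:1457--1477, 1993.

\bibitem{LP} S.~Lukyanov and Y.~Pugai.
Multi-point local height probabilities in the integrable RSOS model.
{\em Nucl. Phys.}, B473:631--658, 1996.

\bibitem{JKOPS} M.~Jimbo, H.~Konno, S.~Odake, Y.~Pugai and J.~Shiraishi.
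Free field construction for the ABF models in regime II. math/0001071.

\bibitem{Z1} A.~B. Zamolodchikov.
Renormalization group and perturbation theory about fixed points in
two-dimensional field theory. {\em Sov. J. Nucl. Phys.}, 46:1090, 1987.

\bibitem{LC} A.~W.~W. Ludwig and J.~L. Cardy.
Perturbative evaluation of the conformal anomaly at new critical points with
applications to random systems. {\em Nucl. Phys.}, B285:687, 1987.

\bibitem{Z2} Al.~B. Zamolodchikov.
From tricritical Ising to critical Ising by thermodynamic Bethe ansatz.
{\em Nucl. Phys.}, B358:524, 1991.

\bibitem{PCA} P.~A. Pearce, L.~Chim and C.~Ahn.
Excited TBA equations II: massless flow from tricritical to critical Ising
model. {\em Nucl. Phys.}, B660:579, 2003.

\bibitem{FQ} S.~Fredenhagen and T.~Quella.
Generalised permutation branes. {\em JHEP}, 11:004, 2005.

\bibitem{BR} I.~Brunner and D.~Roggenkamp.
Defects and bulk perturbations of boundary Landau--Ginzburg orbifolds.
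{\em JHEP}, 04:001, 2008.

\bibitem{Ga} D.~Gaiotto.
Domain walls for two-dimensional renormalization group flows.
{\em JHEP}, 12:103, 2012. arXiv:1201.0767.

\bibitem{PP} A.~Poghosyan and H.~Poghosyan.
Mixing with descendant fields in perturbed minimal CFT models.
{\em JHEP}, 10:131, 2013.

\bibitem{CFG} C.~V. Cogburn, A.~L. Fitzpatrick and H.~Geng.
CFT and lattice correlators near an RG domain wall between minimal models.
arXiv:2308.00737.

\bibitem{Ba} R.~J. Baxter.
{\em Exactly Solved Models in Statistical Mechanics}. Academic, 1982.

\bibitem{Th} H.~B. Thacker.
Corner transfer matrices and Lorentz invariance on a lattice.
{\em Physica}, D18:348, 1986.

\bibitem{KW} V.~G. Kac and M.~Wakimoto.
Branching functions for winding subalgebras and tensor products.
{\em Acta Appl. Math.}, 21:3, 1990.

\bibitem{Bo} P.~Bouwknegt.
Coset construction for winding subalgebras and applications. q-alg/9610013.

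\bibitem{IOY} H.~Itoyama, T.~Oota and R.~Yoshioka.
2d-4d connection between $q$-Virasoro/W block at root of unity limit and
instanton partition function on ALE space. arXiv:1308.2068.

\bibitem{HW} U.~Haagerup and C.~Winsl{\o}w.
The Effros--Mar\'echal topology in the space of von Neumann algebras.
{\em Amer. J. Math.}, 120:567--617, 1998.

\bibitem{JKOS1} M.~Jimbo, H.~Konno, S.~Odake and J.~Shiraishi.
Quasi-Hopf twistors for elliptic quantum groups.
{\em Transformation Groups}, 4:303--327, 1999.

\bibitem{RS} N.~Yu. Reshetikhin and M.~A. Semenov-Tian-Shansky.
Central extensions of quantum current groups.
{\em Lett. Math. Phys.}, 19:133--142, 1990.

\bibitem{FR} I.~B. Frenkel and N.~Yu. Reshetikhin.
Quantum affine algebras and holonomic difference equations.
{\em Comm. Math. Phys.}, 146:1--60, 1992.

\bibitem{Jo} A.~Joseph.
{\em Quantum Groups and Their Primitive Ideals}. Springer, 1995.

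\bibitem{Da} I.~Damiani.
The highest coefficient of $\det H_\eta$ and the center of the specialization
at odd roots of unity for untwisted affine quantum algebras.
{\em J. Algebra}, 186:736--780, 1996.

\bibitem{KK} V.~G. Kac and D.~A. Kazhdan.
Structure of representations with highest weight of infinite-dimensional Lie
algebras. {\em Adv. Math.}, 34:97--108, 1979.

\bibitem{DFJMN} B.~Davies, O.~Foda, M.~Jimbo, T.~Miwa and A.~Nakayashiki.
Diagonalization of the XXZ Hamiltonian by vertex operators.
{\em Comm. Math. Phys.}, 151:89--153, 1993.

\bibitem{JM} M.~Jimbo and T.~Miwa.
{\em Algebraic Analysis of Solvable Lattice Models}. CBMS vol.~85, AMS, 1994.

\bibitem{IIJMNT} M.~Idzumi, K.~Iohara, M.~Jimbo, T.~Miwa, T.~Nakashima and
T.~Tokihiro. Quantum affine symmetry in vertex models.
{\em Int. J. Mod. Phys.}, A8:1479--1511, 1993.

\bibitem{Wa} A.~Wassermann.
Operator algebras and conformal field theory III.
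{\em Invent. Math.}, 133:467--538, 1998.

\bibitem{ReS} M.~Reed and B.~Simon.
{\em Methods of Modern Mathematical Physics II}. Academic, 1975.

\bibitem{TK} A.~Tsuchiya and Y.~Kanie.
Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy
representations of braid group.
{\em Adv. Stud. Pure Math.}, 16:297--372, 1988.

\bibitem{HL} Y.-Z. Huang and J.~Lepowsky.
Intertwining operator algebras and vertex tensor categories for affine Lie
algebras. {\em Duke Math. J.}, 99:113--134, 1999.

\end{thebibliography}
\end{document}
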